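\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\bra}[1]{\langle\,#1\,|}
\newcommand{\ket}[1]{|\,#1\,\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\bK}{\mathbf K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\begin{center}
{\LARGE Finite-size corrections to the spontaneous magnetization\\[1mm]
of the XXZ Heisenberg spin-$\frac12$ chain}\\[5mm]
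Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The finite-size correction to Baxter's formula for the spontaneous magnetization of the periodic XXZ chain ($\Delta>1$) is computed. The relative correction on $M$ sites is asymptotic to $\frac2\pi e^{-M/\xi}$, where $\xi$ is the correlation length, so that its amplitude does not depend on the anisotropy. This is the leading part of a convergent expansion, obtained from an exact ratio of Fredholm determinants. All estimates are uniform in $\Delta>1$ once $M/\xi$ exceeds an absolute constant. In this range, the existence of a finite-size scaling function as $\Delta\to1$ is proved.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper determines how the spontaneous magnetization of the XXZ chain, defined as a form factor on the finite lattice, approaches its thermodynamic limit.

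\bigskip

The chain is periodic, has $M=2N\ge4$ sites, and its Hamiltonian is
\begin{equation}
H=\sum_{m=1}^M\big\{\sigma^x_m\sigma^x_{m+1}+\sigma^y_m\sigma^y_{m+1}
+\Delta(\sigma^z_m\sigma^z_{m+1}-1)\big\},\qquad \Delta=\cosh\zeta,\quad\zeta>0 .
\end{equation}
We write
\[
p=e^{-\zeta},\qquad x_n=p^{2|n|},\qquad G_n=\frac{x_n}{1+x_n},\qquad
R_n=\frac{x_n}{1-x_n}\quad(n\neq0).
\]

For the algebraic Bethe ansatz \cite{TF} we follow the conventions of \cite{IKMT}, and we attach to a spectral parameter $\la$ the variable $z=-e^{2i\la}$. A vector $B(\la_1)\cdots B(\la_N)\ket0$ is an eigenvector of $H$ if the Bethe equations $\fa(z_j)=-1$ hold, where
\begin{equation}\label{aux}
\fa(z)=\left(\frac{\sin(\la-\frac{i\zeta}2)}{\sin(\la+\frac{i\zeta}2)}\right)^{M}
\prod_{j=1}^N\frac{\sin(\la-\la_j+i\zeta)}{\sin(\la-\la_j-i\zeta)}
=\Big(\frac{z+p}{1+pz}\Big)^{M}\prod_{j=1}^N\frac{p^2z-z_j}{z-p^2z_j}.
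\end{equation}
Its energy and its eigenvalue under translation are
\begin{equation}\label{EP}
-\sum_{j=1}^N\frac{4\sinh^2\zeta}{\cosh\zeta-\cos2\la_j}
\qquad\text{and}\qquad \prod_{j=1}^N\frac{z_j+p}{1+pz_j}.
\end{equation}
For distinct real roots, $\bra0C(\la_1)\cdots C(\la_N)$ is proportional to the adjoint vector. The squared norm is a nonzero multiple of the Gaudin determinant $\det\cN$ \cite{Gau,Kor}, with
\begin{equation}\label{gaudin}
\tfrac12\cN_{ab}=\nu_a\delta_{ab}+\cK(z_a/z_b),\qquad
\nu_a=-z_a\fa'(z_a),\qquad \cK(z)=\sum_{n\in\Z}x_nz^n .
\end{equation}

The spin reversal $\prod_m\sigma^x_m$ commutes with $H$, and each of its two eigenspaces contains a unique state of lowest energy (Appendix B). These are the ground state $\ket{\Psi_1}$ and the quasi-ground state $\ket{\Psi_2}$. The spontaneous magnetization of the finite chain and Baxter's value \cite{Bax1,Bax2} are
\begin{equation}\label{s0}
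s_0(M)=\frac{|\bra{\Psi_1}\sigma^z_m\ket{\Psi_2}|}{\|\Psi_1\|\,\|\Psi_2\|},
\qquad
s_0=\prod_{n\ge1}\Big(\frac{1-x_n}{1+x_n}\Big)^2 .
\end{equation}

Baxter's formula was recovered with vertex operators in \cite{JM}. D'Alimonte \cite{DA} recently gave a probabilistic proof of it for the infinite six-vertex model. For the finite chain, Izergin, Kitanine, Maillet and Terras \cite{IKMT} obtained $s_0(M)=s_0+O(M^{-\infty})$ at fixed $\Delta$. The condensation of Bethe roots on which they rely was proved in \cite{Koz}, and their analysis was extended to excited states in \cite{DGKS}. To our knowledge, neither the exact rate nor the amplitude of the correction has been determined, and no estimate uniform in $\Delta$ is available. More is known about the energy, whose corrections were computed in \cite{dVW} and whose scaling function near $\Delta=1$ was studied in \cite{Rut}. The analogue of $s_0(M)$ in the Ising model, which is a free fermion model, is known exactly \cite{FZ,GIPST}.

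\bigskip

To state the results, let $k$ be the elliptic modulus of nome $p^2$ and $\bK$ the corresponding complete elliptic integral:
\begin{equation}\label{kK}
k=4p\prod_{n\ge1}\Big(\frac{1+p^{4n}}{1+p^{4n-2}}\Big)^4,\qquad
\frac{2\bK}\pi=1+4\sum_{n\ge1}\frac{x_n}{1+x_n^2}.
\end{equation}
Then $\xi=-1/\ln k$ is the correlation length \cite{JKM}. Put
\begin{equation}\label{alpha}
\kappa=M(1-k^2),\qquad \Sigma=\sum_{n\ge1}G_n,\qquad
\alpha=\frac{\sqrt\pi}{2\bK}\,(1+8\Sigma-2R_1).
\end{equation}

\begin{theorem}\label{th1}
There are absolute constants $r_0$ and $C$ such that, for every $\Delta>1$ and every even $M\ge4$ with $M>r_0\xi$,
\begin{equation}\label{main}
\left|\frac{s_0(M)}{s_0}-1-\Big(\frac2\pi-\frac\alpha{\sqrt\kappa}\Big)e^{-M/\xi}\right|
\le\frac C\kappa\,e^{-M/\xi}.
\end{equation}
In the same range one has the convergent expansion
\begin{equation}\label{series}
\ln\frac{s_0(M)}{s_0}=\sum_{j\ge1}A_j\,e^{-jM/\xi},\qquad |A_j|\le(e^{r_0}/4)^j .
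\end{equation}
The coefficients $A_j=A_j(M,\Delta)$ are defined by \eqref{Aj}, and $A_1$ is given explicitly by \eqref{A1}.
\end{theorem}

The coefficient $\alpha$ is bounded uniformly in $\Delta$, and $\kappa\ge\frac12\min(M,M/\xi)$. Therefore
\begin{equation}
e^{M/\xi}\Big(\frac{s_0(M)}{s_0}-1\Big)\longrightarrow\frac2\pi
\end{equation}
whenever $M\to\infty$ and $M/\xi\to\infty$, however $\Delta>1$ varies with $M$. The uniformity also allows one to approach the isotropic point at fixed $M/\xi$.

\begin{theorem}\label{th2}
If $\Delta\to1$ and $M/\xi\to r\in(r_0,\infty)$, then $s_0(M)/s_0$ has a limit $\mathcal S(r)$ depending only on $r$, and
\begin{equation}\label{scal}
\mathcal S(r)=1+e^{-r}\Big\{\frac2\pi-\frac{\sqrt2\,(4\ln2-1)}{\pi^{3/2}\sqrt r}+O(r^{-1})\Big\}.
\end{equation}
\end{theorem}

We do not optimize $r_0$, and we make no claim about $M\le r_0\xi$.

The proof starts from the exact determinant formula of \cite{KMT,IKMT}. It uses a nonlinear integral equation of the kind introduced in \cite{dVW,KBP,DdV}, taken on the same contour as in \cite{Rut}. The idea of writing finite-size form factors as Fredholm determinants built on such an equation is also known, see \cite{DGK}. The new steps are a bound on these determinants which is uniform in $\Delta$, and the evaluation of the first correction that does not cancel between the two states. No hypothesis on the Bethe roots is made.

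\bigskip

Section \ref{sec:ff} simplifies the form factor for symmetric sets of roots. Section \ref{sec:fs} constructs these roots and evaluates the sums over them. Section \ref{sec:fd} gives the Fredholm determinant representation and derives the two theorems from it. The proofs of the propositions are in the appendices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The form factor}\label{sec:ff}

Let $\{\la_j\}$ and $\{\mu_j\}$ be two real solutions of the Bethe equations with opposite translation eigenvalues, all $2N$ roots being distinct modulo $\pi$. We use the following exact identity, derived in Section 2 of \cite{IKMT} from \cite{KMT}:
\begin{equation}\label{ff}
\frac{\bra0\prod_jC(\mu_j)\,\sigma^z_m\prod_jB(\la_j)\ket0}
{\bra0\prod_jC(\la_j)\prod_jB(\la_j)\ket0}
=(-1)^{m-1}e^{i\sum_j(\mu_j-\la_j)}\,\frac{\det(\cM-2\cV)}{\det\cN}.
\end{equation}
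Here $\cN$ is the Gaudin matrix of $\{\la_j\}$. With $\phi(\la)=\prod_j\sin(\la-\mu_j)/\sin(\la-\la_j)$, the other two matrices are
\begin{align}
\cM_{ab}&=i\delta_{ab}\,\frac{\phi(\la_a+i\zeta)-\phi(\la_a-i\zeta)}{\operatorname{Res}_{\la_a}\phi}-2\cK(z_a/z_b),\label{M0}\\
\cV_{ab}&=-2+\frac{i\sin2\la_a}{\sin(\la_a+\frac{i\zeta}2)\sin(\la_a-\frac{i\zeta}2)}.\label{V0}
\end{align}

We shall see that the root sets $\{z_j\}$ of $\Psi_1$ and $\Psi_2$ lie on the unit circle, are invariant under $z\to1/z$, and have opposite values of $\eta=\prod_j(-z_j)=\pm1$. We label them by $\eta$ and put $Q_\eta(z)=\prod_j(1-z/z_j)$. Then $Q_\eta(1/z)=\eta z^{-N}Q_\eta(z)$ and
\begin{equation}\label{aeta}
\fa_\eta(z)=\eta z^{-N}\Big(\frac{z+p}{1+pz}\Big)^M\frac{Q_\eta(p^2z)}{Q_\eta(p^2/z)} .
\end{equation}
By \eqref{EP} the translation eigenvalue is $(-1)^N\eta$, so it is opposite for the two states.

Take for $\{\la_j\}$ the set $\eta$ and for $\{\mu_j\}$ the set $-\eta$. Define
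\begin{equation}\label{FP}
F(z)=\frac{Q_{-\eta}(z)}{Q_\eta(z)}=-F(1/z),\qquad
P(z)=\tfrac12\big(F(p^2z)+F(p^2/z)\big).
\end{equation}
Since $F(0)=-F(\infty)$, there are numbers $\rho_a$ such that
\[
F(z)=\sum_a\rho_a\frac{z_a+z}{z_a-z},\qquad\text{whence}\qquad P(z)=\sum_a\rho_a\cK(z/z_a).
\]
The function $\phi$ is a constant multiple of $F$. Thus \eqref{M0} reads
\begin{equation}\label{M1}
\tfrac12\cM_{ab}=d_a\delta_{ab}-\cK(z_a/z_b),\qquad
d_a=\frac{P(z_a)}{\rho_a}=-2z_aP(z_a)\frac{Q_\eta'(z_a)}{Q_{-\eta}(z_a)} .
\end{equation}
In particular, $\cM$ annihilates the vector $(\rho_a)$.

The matrix $\cV$ has rank one and $\det\cM=0$, so $\det(\cM-2\cV)=-2\operatorname{tr}(\cV\operatorname{adj}\cM)$ is linear in $\cV$. The matrix $\cM$ commutes with the permutation $z_a\to1/z_a$. The last term of \eqref{V0} is odd under this permutation and does not contribute. If $J$ is the matrix with all entries equal to $1$, it follows that
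\[
\det(\cM-2\cV)=\det(\cM+4J)=2\det(\cM+2J).
\]
Now multiply \eqref{ff} by the same formula with the two sets exchanged. The phases cancel, and
\begin{equation}\label{start}
s_0(M)^2=\prod_{\eta=\pm1}\left\{2\prod_{a=1}^N\frac{d_a}{\nu_a}\cdot
\frac{\det\big[\delta_{ab}-(\cK(z_a/z_b)-1)/d_b\big]}{\det\big[\delta_{ab}+\cK(z_a/z_b)/\nu_b\big]}\right\},
\end{equation}
where $z_a,d_a,\nu_a$ refer to the set $\eta$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The finite-size analysis}\label{sec:fs}

\subsection{General procedure}

From now on $C$ denotes absolute constants, and $c\le\frac12$ is a sufficiently small positive absolute constant. We put
\[
\eps=k^{M/2}=e^{-M/(2\xi)},\qquad \Lambda=\frac1{1-p^2},\qquad \ell=\frac{\sqrt\kappa\,\bK}\pi,
\]
and assume $\eps\le\frac12$. The inequalities $1-\kappa/2\le\eps^2\le e^{-\kappa/2}$ and formula \eqref{kK} give
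\begin{equation}\label{scales}
\kappa\ge1,\qquad \eps^2\le2/\kappa,\qquad
\tfrac12\sqrt\kappa\,\Lambda\le\ell\le2\sqrt\kappa\,\Lambda,\qquad x_n\le e^{-|n|/\Lambda}.
\end{equation}

For a function $f(w)=\sum_nf_nw^n$ on the unit circle we define
\begin{equation}\label{norm}
\|f\|=\sup_{n\in\Z}\frac{|f_n|+\Lambda|f_{n+1}-f_n|}{\omega_n},\qquad
\omega_n=\frac1\ell\Big(1+\frac{|n|}\ell\Big)^{-2},
\end{equation}
as well as
\begin{equation}\label{U}
(\cU f)(w)=\sum_{n\ge1}\frac{f_n-x_nf_{-n}}{1+x_n}\,w^n,\qquad
\av f_n=p^{-n}f_n+p^nf_{-n}.
\end{equation}

The function
\[
Q_\infty(z)=\prod_{j\ge0}\Big(\frac{1+p^{4j+1}z}{1+p^{4j+3}z}\Big)^M
\]
satisfies $Q_\infty(z)Q_\infty(p^2z)=(1+pz)^M$. If it is substituted for $Q_\eta$ in \eqref{aeta}, the value at $z=pw$ is $\eta g(w)$, where, for $w=e^{i\varphi}$,
\begin{equation}\label{g}
g(w)=\Big(2p^{1/2}\cos\frac\varphi2\prod_{j\ge1}\frac{|1+p^{4j}w|^2}{|1+p^{4j-2}w|^2}\Big)^M
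=\eps\,\cd^M\Big(\frac{\bK\varphi}\pi,k\Big).
\end{equation}
The second equality is Jacobi's product formula for $\cd=\cn/\dn$ \cite{WW}.

Both states will be described by a single equation, which depends on a complex parameter $t$:
\begin{equation}\label{nlie}
L(w;t)=\ln\big(1+t\,g(w)\,e^{u(p^2w;t)-u(1/w;t)}\big),\qquad u=\cU L .
\end{equation}
To a solution we associate the functions
\begin{equation}\label{hf}
\begin{gathered}
\delta L=L(\cdot\,;-t)-L(\cdot\,;t),\qquad v=\cU\,\delta L,\\
h=1-e^{-L},\qquad f(w)=\frac{e^{v(w)}}{e^{v(p^2w)}+e^{v(1/w)}}-\frac12 .
\end{gathered}
\end{equation}

\begin{prop}\label{p:nlie}
One has $\|g\|\le C\eps$. For $|t|\eps<c$, the iteration of \eqref{nlie} started at $L=0$ converges in the norm \eqref{norm}, uniformly in all parameters. The functions $L,u,\delta L,v,h,f$ are analytic in $t$, have norms at most $C|t|\eps$, and have real Fourier coefficients for real $t$.
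\end{prop}

The proof is in Appendix A. To relate the solution to the Bethe roots, we introduce the annulus $\mathbb A=\{p\le|z|\le1/p\}$ and the normalized transfer matrix eigenvalue
\begin{equation}\label{tau}
\tau_\eta(z)=(1+pz)^M\,\frac{Q_\eta(p^2/z)}{Q_\eta(z)}\,\big(1+\fa_\eta(z)\big)=\tau_\eta(1/z).
\end{equation}

\begin{prop}\label{p:roots}
Let $\eps<c$. For each $\eta=\pm1$ there is a set of $N$ distinct Bethe roots on the unit circle, invariant under $z\to1/z$, with $\prod_j(-z_j)=\eta$. These sets have the following properties.
\begin{enumerate}
\item For $|w|=1$, $Q_\eta(pw)=Q_\infty(pw)e^{u(w;\eta)}$ and $1+\fa_\eta(pw)=e^{L(w;\eta)}$.
\item The roots are the only zeros of $1+\fa_\eta$ in $\mathbb A$, and $\nu_a>0$. The function $\tau_\eta$ has a single-valued logarithm on $\mathbb A$. The function $P$ has no zero in $\mathbb A$, and the two sets are disjoint.
\item The two Bethe vectors are, up to order and normalization, $\Psi_1$ and $\Psi_2$.
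\end{enumerate}
\end{prop}

The proof is in Appendix B. The proposition justifies \eqref{start}. In the next two subsections, the functions \eqref{hf} are taken at $t=\eta$.

\subsection{The norm}

The residue of $z^{-n-1}\fa_\eta/(1+\fa_\eta)$ at $z_a$ is $z_a^{-n}/\nu_a$. The function $\fa_\eta/(1+\fa_\eta)$ equals $h(w)$ at $z=pw$. Since $\fa_\eta(1/z)=1/\fa_\eta(z)$, it equals $1-h(w)$ at $z=1/(pw)$. Integration over the boundary of $\mathbb A$ gives the exact summation formula
\begin{equation}\label{sum1}
\sum_{a=1}^N\frac{z_a^{-n}}{\nu_a}=\delta_{n0}-\av h_n,\qquad n\in\Z .
\end{equation}

\subsection{The diagonal part of $\cM$}

By \eqref{M1}, the residue of $z^{-n-1}F/(2P)$ at $z_a$ is $-z_a^{-n}/d_a$. The function $F/(2P)$ has no other pole in $\mathbb A$, is odd under $z\to1/z$, and equals $\frac12+f(w)$ at $z=pw$. Hence
\begin{equation}\label{sum2}
\sum_{a=1}^N\frac{z_a^{-n}}{d_a}=\delta_{n0}+\av f_n,\qquad n\in\Z .
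\end{equation}

It remains to compute the product of the $d_a/\nu_a$. At a root of the set $\eta$, formula \eqref{aeta} gives $1+\fa_{-\eta}(z_a)=2P(z_a)/F(p^2/z_a)$. Comparing \eqref{tau} with \eqref{gaudin} and \eqref{M1}, we find
\[
\frac{d_a}{\nu_a}=\frac{\tau_{-\eta}(z_a)}{\tau_\eta(z_a)} .
\]
The Laurent series of $\ln(\tau_{-\eta}/\tau_\eta)$ is symmetric under $z\to1/z$. Its negative powers can be read from \eqref{tau} on $|z|=p$, which gives
\[
\ln\frac{\tau_{-\eta}(z)}{\tau_\eta(z)}=\text{const}+\sum_{n\ge1}p^n(v_n+\delta L_{-n})(z^n+z^{-n}).
\]
Next, $\ln F(z)=v(z/p)$ near $z=0$. So the sum of $z_j^{\pm n}$ over the set $\eta$, minus the same sum over the set $-\eta$, is $np^{-n}v_n$. The constant cancels because both sets have $N$ elements, and we obtain
\begin{equation}\label{E}
\prod_{\eta=\pm1}\prod_{a=1}^N\frac{d_a}{\nu_a}=e^{\cE(1)},\qquad
\cE(t)=2\sum_{n\ge1}n\,v_n\,(v_n+\delta L_{-n}).
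\end{equation}
Both $v$ and $\delta L$ are odd in $t$, so $\cE$ is even.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fredholm determinant representation}\label{sec:fd}

Introduce the infinite matrices
\begin{equation}\label{XY}
\begin{aligned}
X_{mn}(t)&=\sqrt{G_mG_n}\,\av h_{m-n},&& m,n\in\Z,\\
Y_{mn}(t)&=\sqrt{R_mR_n}\,\av f_{m-n},&& m,n\in\Z\setminus\{0\}.
\end{aligned}
\end{equation}
They are Hilbert--Schmidt and have absolutely summable diagonals (Appendix C). On this class of matrices, the determinant $\det(1-X)=\det_2(1-X)\exp(-\sum_nX_{nn})$ is multiplicative and is the limit of the finite section determinants \cite{GGK}. If the Hilbert--Schmidt norm is less than $1$, then
\begin{equation}\label{logdet}
\ln\det(1-X)=-\sum_nX_{nn}-\sum_{l\ge2}\frac1l\operatorname{tr}X^l .
\end{equation}

In \eqref{start}, truncate the Fourier series of $\cK$, apply the identity $\det(1+AB)=\det(1+BA)$, and remove the truncation. By \eqref{sum1} and \eqref{sum2}, the determinants in the denominator and in the numerator become respectively
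\[
\prod_{n\in\Z}(1+x_n)\cdot\det(1-X(\eta))\qquad\text{and}\qquad
\prod_{n\ne0}(1-x_n)\cdot\det(1-Y(\eta)).
\]
The infinite products and the factor $2$ combine into $s_0$. We have proved, for $\eps<c$, the exact formula
\begin{equation}\label{exact}
\Big(\frac{s_0(M)}{s_0}\Big)^2=e^{\Phi(1)},\qquad
\Phi(t)=\cE(t)+\ln\frac{\det(1-Y(t))\,\det(1-Y(-t))}{\det(1-X(t))\,\det(1-X(-t))}.
\end{equation}

\begin{prop}\label{p:bound}
On the disc $|t|\eps<c$, the function $\Phi$ has an analytic branch with $\Phi(0)=0$. This branch is even, is real for real $t$, and satisfies $|\Phi|\le1$.
\end{prop}

The proof is in Appendix C. The difficulty is that $R_n\sim\Lambda/|n|$ for $|n|\ll\Lambda$, so that direct bounds on $Y$ diverge as $\Delta\to1$. The divergence is removed by means of a null vector, which extends that of $\cM$ to complex $t$.

We can now define the coefficients $A_j$ by
\begin{equation}\label{Aj}
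\tfrac12\Phi(t)=\sum_{j\ge1}A_j\,(t\eps)^{2j}.
\end{equation}
Each of them is obtained from finitely many iterations of \eqref{nlie} and finitely many traces. Cauchy's inequalities give $|A_j|\le c^{-2j}$, which proves \eqref{series} with $r_0=2\ln(2/c)$. The odd powers of $\eps=e^{-M/(2\xi)}$ have cancelled between the two states.

\bigskip

To write down $A_1$, put $\theta_n=\tanh n\zeta$ and $T_n^\pm=\sum_{j\ge1}x_j/(1\pm x_nx_j)$.

\begin{prop}\label{p:A1}
In terms of the Fourier coefficients of \eqref{g},
\begin{equation}\label{A1}
A_1=\frac1{2\eps^2}\sum_{n\ge0}\Gamma_n\,g_n^2,
\end{equation}
where $\Gamma_0=-\sum_{m\in\Z}\cosh^{-2}m\zeta$ and, for $n\ge1$,
\begin{equation}\label{Gamma}
\begin{split}
\Gamma_n={}&8n\theta_n(1+\theta_n)+2\theta_n^2\big[1+x_n-n(1-x_n)+2(1-x_n^2)T_n^-\big]\\
&+\frac{2(1+x_n)^2}{1-x_n}\big[n-4\Sigma+2(1+x_n)T_n^+\big]-(2+8\Sigma)\big[2+\theta_n(1-x_n)\big].
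\end{split}
\end{equation}
Moreover,
\begin{equation}\label{A1as}
\Big|A_1-\frac2\pi+\frac\alpha{\sqrt\kappa}\Big|\le\frac C\kappa .
\end{equation}
\end{prop}

The calculation is in Appendix D. By \eqref{series}, $|s_0(M)/s_0-1-A_1\eps^2|\le C\eps^4$. Since $\eps^2\le2/\kappa$, the estimate \eqref{A1as} gives \eqref{main}. This completes the proof of Theorem \ref{th1}.

The chain with four sites provides a check by hand. There $\Psi_2$ is the odd combination of the N\'eel states, and $\Psi_1$ is found from a $2\times2$ matrix. This gives $s_0(4)^2=\frac12\big(1+\Delta/\sqrt{\Delta^2+8}\big)$, hence
\[
2\ln\big(s_0(4)/s_0\big)=184p^4-4408p^6+O(p^8).
\]
On the other hand, $g_n=O(p^4)$ for $n\ge3$ and, up to $O(p^4)$,
\begin{align*}
(\Gamma_0,\Gamma_1,\Gamma_2)&=(-1-8p^2,\ 12-56p^2,\ 28-24p^2),\\
p^{-2}(g_0,g_1,g_2)&=(6-32p^2,\ 4-28p^2,\ 1-16p^2).
\end{align*}
The sum $\sum_n\Gamma_ng_n^2$ reproduces both coefficients.

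\bigskip

Finally, let $\Delta\to1$ with $M/\xi\to r>r_0$. Then
\begin{equation}\label{limits}
\Lambda\to\infty,\qquad \kappa\to2r,\qquad \frac\bK\Lambda\to\frac{\pi^2}2,\qquad
\frac\Sigma\Lambda\to\ln2,\qquad \frac{R_1}\Lambda\to1 .
\end{equation}
We show at the end of Appendix C that $\Phi(1)$ converges, the sums over $n$ becoming integrals over $n/\Lambda$. By \eqref{limits}, $\alpha\to(8\ln2-2)/\pi^{3/2}$. Passing to the limit in \eqref{main} gives \eqref{scal}, and Theorem \ref{th2} follows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

We prove Proposition \ref{p:nlie}, beginning with the function $g$. Write $g(e^{i\varphi})=\eps\gamma(\ell\varphi)$ for $|\varphi|\le\pi$, where $\gamma(s)=\cd^M(s/\sqrt\kappa)$ for $|s|\le\pi\ell$. Extend $\gamma$ by zero to the real line. The extension is of class $C^2$, since $M\ge4$.

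With $k'^2=1-k^2$, the function $y=\cd x$ satisfies
\begin{equation}\label{ode}
-\frac{y'}y=\frac{k'^2\sn x}{\cn x\,\dn x},\qquad
y'^2=(1-y^2)\big(k'^2+k^2(1-y^2)\big),\qquad
y''=-y\big(k'^2+2k^2(1-y^2)\big).
\end{equation}
For $0\le x<\bK$ we have $(\sn/\cn)'=\dn/\cn^2\ge1$ and $\dn\le1$. Hence $\sn x/(\cn x\dn x)\ge x$, and $0\le\gamma(s)\le e^{-s^2/2}$.

Put $\chi=M(1-y^2)$. Then $y^{M/4}\le e^{-\chi/8}$, and \eqref{ode} gives
\[
\kappa\gamma'^2\le y^{2M-2}\chi(\kappa+\chi),\qquad
\kappa|\gamma''|\le y^{M-2}\big(\chi(\kappa+\chi)+\kappa+2\chi\big).
\]
As $M\ge4$ and $\kappa\ge1$, we get $\gamma'^2\le Cy^M$ and $|\gamma''|\le Cy^{M/4}$. Therefore
\begin{equation}\label{gb}
|\gamma(s)|+|\gamma'(s)|\le Ce^{-s^2/4},\qquad|\gamma''(s)|\le Ce^{-s^2/8}.
\end{equation}
Two integrations by parts show that $\hat\gamma(\beta)=\int\gamma(s)e^{-i\beta s}ds$ and its derivative are bounded by $C(1+|\beta|)^{-2}$. Since $g_n=\eps\hat\gamma(n/\ell)/(2\pi\ell)$ and $\Lambda\le2\ell$, this proves $\|g\|\le C\eps$.

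We turn to the properties of the norm. By \eqref{scales},
\begin{equation}\label{om}
\begin{gathered}
\sum_n\omega_n\le C,\qquad\sum_m\omega_m\omega_{n-m}\le C\omega_n,\qquad
\sum_n(|n|+\Lambda)\omega_n^2\le C,\\
\omega_{n+j}\le C\omega_n\quad\text{for }|j|\le\Lambda .
\end{gathered}
\end{equation}
For the second inequality, note that one of $|m|$, $|n-m|$ is at least $|n|/2$. The finite difference of a convolution can be placed on either factor. Hence, for any two functions $\psi,\tilde\psi$ on the circle,
\[
\sum_n|\psi_n|\le C\|\psi\|,\qquad\|\psi\tilde\psi\|\le C\|\psi\|\,\|\tilde\psi\|.
\]

The coefficients of $\cU\psi$ are $(1-G_n)\psi_n-G_n\psi_{-n}$ for all $n\ge0$. This expression vanishes at $n=0$, so cutting off the negative $n$ creates no jump. In addition, $|x_{n+1}-x_n|$ and $|G_{n+1}-G_n|$ are at most $1/\Lambda$. It follows that $(\cU\psi)(w)$, $(\cU\psi)(p^2w)$ and $(\cU\psi)(1/w)$ all have norm at most $C\|\psi\|$.

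The right-hand side of \eqref{nlie} is a convergent power series in $tg$ and $u(p^2w)-u(1/w)$, and each of its terms contains a factor $tg$. On the ball $\|L\|\le1$, for $|t|\eps<c$, it therefore has norm and Lipschitz constant at most $C|t|\eps$. For small $c$ it is a contraction of this ball with ratio at most $\frac12$. The iterates are analytic in $t$ and have real coefficients for real $t$, so the same holds for their limit. Finally, $h$ and $f$ are power series without constant term in functions already estimated. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix B}
\renewcommand{\theequation}{B.\arabic{equation}}\setcounter{equation}{0}

We prove Proposition \ref{p:roots}. Take $t=\eta$, and choose $c$ so small that $|e^L-1|<1$ and $|e^v-1|<1$ on the unit circle.

\medskip\noindent{\it Construction of the roots.}
The function $\tilde Q(z)=Q_\infty(z)e^{u(z/p)}$ is analytic in $|z|<p$. It is continuous and has no zero in the closed disc. Define $\fa$ on $\mathbb A$ by \eqref{aeta}, with $\tilde Q$ in place of $Q_\eta$. By \eqref{g} and \eqref{nlie}, $\fa(pw)=e^{L(w)}-1$.

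We have $\fa(1/z)=1/\fa(z)$ and $\fa(\bar z)=\overline{\fa(z)}$. Thus $|\fa|=1$ on $|z|=1$, while $|\fa|<1$ on $|z|=p$. The maximum principle gives $|\fa|<1$ for $p\le|z|<1$. Hopf's lemma, applied to the harmonic function $\ln|\fa|$, gives $z\fa'/\fa>0$ on the unit circle. The winding number of $\fa$ on that circle is $M-N=N$.

It follows that $1+\fa$ has exactly $N$ zeros $z_j$ in $\mathbb A$. They are simple, lie on the unit circle, and form a set invariant under inversion. Since $\fa(1)=\eta$, the point $1$ belongs to this set exactly when $\eta=-1$. Hence $\prod_j(-z_j)=\eta$.

\medskip\noindent{\it The Bethe equations.}
Let $Q(z)=\prod_j(1-z/z_j)$. We must show that $Q=\tilde Q$. The function
\[
\tau(z)=\frac{(1+pz)^M\tilde Q(p^2/z)\,(1+\fa(z))}{Q(z)}
=\frac{(1+pz)^M\tilde Q(p^2/z)+\eta z^N(1+p/z)^M\tilde Q(p^2z)}{Q(z)}
\]
is invariant under inversion. It has no zero or pole for $p\le|z|\le1$, and so none in $\mathbb A$. On $|z|=p$ it has the single-valued logarithm
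\[
M\ln(1+pz)+\ln\tilde Q(p^2/z)+L(z/p)-\ln Q(z).
\]
This logarithm extends to $\mathbb A$, and its coefficients of $z^n$ and $z^{-n}$ are equal. Writing $[\,\cdot\,]_n$ for the Taylor coefficient of $z^n$, we get for $n\ge1$
\[
[\ln Q]_n+x_n[\ln\tilde Q]_n=[M\ln(1+pz)]_n+p^{-n}L_n-p^nL_{-n}.
\]
By \eqref{U} and the functional equation of $Q_\infty$, the right-hand side is $(1+x_n)[\ln\tilde Q]_n$. Therefore $Q=\tilde Q$, and the $z_j$ solve the Bethe equations.

For $|z|\le p$ we now have $F(z)=e^{v(z/p)}$, so $|P-1|<1$ on $\mathbb A$. At a root common to both sets, $\fa_+=\fa_-$ would give $P=0$ by \eqref{aeta}. The sets are thus disjoint, and the first two statements are proved.

\medskip\noindent{\it Identification of the states.}
We first recall a standard Perron--Frobenius argument. Conjugate $H$ by $\prod_{m\text{ even}}\sigma^x_m$, and use the eigenbasis of the $\sigma^x_m$ in which each $\sigma^z_m$ acts as a flip. The nonzero off-diagonal entries are then $-(\Delta\pm1)<0$, and they flip an arbitrary pair of neighbours. Such flips connect all configurations with the same value of $\prod_m\sigma_m^x$. In each eigenspace of spin reversal the lowest eigenvalue is therefore simple, and its eigenprojection is real analytic in $\zeta>0$.

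Fix $M$. Since $k$ decreases with $\zeta$, the condition $\eps<c$ defines a half-line of values of $\zeta$. The Fourier coefficients of the iterates of \eqref{nlie} are continuous in $\zeta$ as summable sequences, and they converge uniformly. So the polynomials $Q_\eta$, and hence their roots, are continuous in $\zeta$.

The Jacobian of the logarithmic Bethe equations is $\cN$. It is positive definite, because $\nu_a>0$ and $\cK$ has positive Fourier coefficients. By the implicit function theorem the roots are real analytic in $\zeta$. By the Gaudin formula the Bethe vectors do not vanish.

As $\zeta\to\infty$, $H/\Delta$ tends to the Ising Hamiltonian. Its lowest eigenvalue $-2M$ is carried by the two N\'eel states. For large $\zeta$, the spectral subspace of $H/\Delta$ near $-2M$ is thus spanned by $\Psi_1$ and $\Psi_2$. These tend to the even and odd combinations of the N\'eel states, so they have opposite translation eigenvalues.

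By \eqref{EP}, our two Bethe vectors have energy $-2M\Delta+O(1)$ at fixed $M$, and they also have opposite translation eigenvalues. They are therefore proportional to $\Psi_1$ and $\Psi_2$, in some order, for large $\zeta$. By analyticity this holds on the whole half-line. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix C}
\renewcommand{\theequation}{C.\arabic{equation}}\setcounter{equation}{0}

We prove Proposition \ref{p:bound}, and then the convergence needed for Theorem \ref{th2}. Put $\Omega_n=p^{-|n|}\omega_n$ and
\[
Z_{mn}=p^{|m|+|n|}\big(\Omega_{m-n}+\Omega_m+\Omega_n+\Omega_0\big).
\]
We have $\sum_{m-n=l}p^{2(|m|+|n|-|l|)}\le|l|+2\Lambda$, $\sum_np^{|n|}\le4\Lambda$ and $\Lambda\omega_0\le2$. Together with \eqref{om}, these give
\begin{equation}\label{Z}
\sum_{m,n}Z_{mn}^2\le C,\qquad\sum_nZ_{nn}\le C .
\end{equation}
Directly from \eqref{XY},
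\begin{equation}\label{Xb}
|X_{mn}|\le2\|h\|Z_{mn},\qquad|Y_{mn}|\le2\Lambda\|f\|Z_{mn}.
\end{equation}
Both determinants are thus well defined. It remains to remove the factor $\Lambda$ from the second bound.

\medskip\noindent{\it The null vector.}
Write $b_n=\av f_n=b_{-n}$ and $e^{v(w)}=\sum_{n\ge0}e_nw^n$. Put $P_0=1$ and $P_n=\frac12p^{|n|}e_{|n|}$ for $n\neq0$. Then
\[
\Pi(w):=\tfrac12\big(e^{v(p^2w)}+e^{v(1/w)}\big)=\sum_np^nP_nw^n,
\]
and \eqref{hf} says that $f\Pi=\frac12(e^v-\Pi)$. Applying $\av\cdot_m$ to this identity gives
\[
\sum_{n\in\Z}b_{m-n}P_n=(x_m^{-1}-1)P_m,\qquad m\in\Z .
\]
In other words, the symmetric matrix $S_{mn}=(x_m^{-1}-1)\delta_{mn}-b_{m-n}$ annihilates $(P_n)$, for every complex $t$ in the disc. Consequently
\[
S_{m0}=-\sum_{n\neq0}S_{mn}P_n,\qquad S_{00}=\sum_{m,n\ne0}P_mS_{mn}P_n .
\]

For $m,n\neq0$, define
\begin{equation}\label{Yt}
\tilde Y_{mn}=\sqrt{R_mR_n}\,\big(b_{m-n}-b_m-b_n+b_0\big).
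\end{equation}
The entries of $1-Y$ are $\sqrt{R_mR_n}\,S_{mn}$. Those of $1-\tilde Y$ are $\sqrt{R_mR_n}\,(S_{mn}-S_{m0}-S_{0n}+S_{00})$. With the square summable vectors $\mathbf r_n=R_n^{1/2}$ and $\mathbf s_n=R_n^{-1/2}P_n$, the preceding relations give
\[
1-\tilde Y=(1+\mathbf r\mathbf s^T)(1-Y)(1+\mathbf s\mathbf r^T).
\]
Since $1+\mathbf s^T\mathbf r=\sum_nP_n=e^{v(p)}$, we conclude that
\begin{equation}\label{pin}
\det(1-Y)=e^{-2v(p)}\det(1-\tilde Y).
\end{equation}

\medskip\noindent{\it The uniform bound.}
We claim that, for $m,n\ne0$,
\begin{equation}\label{dd}
|b_{m-n}-b_m-b_n+b_0|\le C\|f\|\min\Big(1,\frac{|m|}\Lambda,\frac{|n|}\Lambda\Big)
\big(\Omega_{m-n}+\Omega_m+\Omega_n+\Omega_0\big).
\end{equation}
If $\Lambda\le2$, or if $|m|,|n|\ge\Lambda$, this follows from $|b_j|\le2\|f\|\Omega_j$. Otherwise we may assume by symmetry that $\Lambda>2$ and $|n|\le\min(|m|,\Lambda)$. In that case $p^{-1}-1\le C/\Lambda$ and $p^{-\Lambda}\le2$. By \eqref{norm} and \eqref{om},
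\[
|b_{j+1}-b_j|\le C\|f\|\,\Omega_j/\Lambda,\qquad
\Omega_{j+l}\le C\Omega_j\quad\text{for }|l|\le\Lambda .
\]
Writing $b_{m-n}-b_m$ and $b_n-b_0$ as sums of $|n|$ such differences proves \eqref{dd}.

By \eqref{scales}, $R_n\le2x_n/\min(1,|n|/\Lambda)$. The minimum in \eqref{dd} is at most the geometric mean of $\min(1,|m|/\Lambda)$ and $\min(1,|n|/\Lambda)$. Hence
\begin{equation}\label{Yb}
|\tilde Y_{mn}|\le C\|f\|Z_{mn}.
\end{equation}

Proposition \ref{p:nlie} and \eqref{Z} now show that the Hilbert--Schmidt norms and the absolute diagonal sums of $X$ and $\tilde Y$ are at most $C|t|\eps$. For small $c$, the series \eqref{logdet} therefore defines analytic logarithms of both determinants, bounded by $C|t|\eps$. By \eqref{om}, $|v(p)|\le C|t|\eps$ and $|\cE(t)|\le C|t|^2\eps^2$. In view of \eqref{pin}, $|\Phi(t)|\le C|t|\eps\le1$ for small $c$. Evenness and reality are clear from \eqref{exact}. \qed

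\medskip\noindent{\it The scaling limit.}
Consider a sequence of parameters with $\Delta\to1$ and $M/\xi\to r>r_0$, and take $t=\pm1$. By \eqref{limits}, $\ell/\Lambda$ has a finite positive limit. Say that a family $\psi$, bounded in the norm \eqref{norm}, has the profile $\psi^*$ if $\Lambda\psi_n\to\psi^*(\beta)$ whenever $n/\Lambda\to\beta$.

As $k\to1$, $\sn x/(\cn x\dn x)\to\sinh x\cosh x$ locally uniformly. Hence \eqref{ode} and \eqref{limits} give $g(e^{i\vartheta/\Lambda})\to\exp(-\frac r2\cosh\pi\vartheta)$. By \eqref{gb} and dominated convergence, $g$ has the profile
\[
g^*(\beta)=\frac1{2\pi}\int_{\mathbb R}e^{-\frac r2\cosh\pi\vartheta-i\beta\vartheta}\,d\vartheta .
\]

The existence of a profile is preserved by each operation that we have used.
\begin{itemize}
\item For products, the profiles are convolved. The Riemann sums are dominated by a constant times $(1+|\beta|)^{-2}$.
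\item For $\cU$, the reflection $w\to1/w$ and multiplication of the coefficients by $x_n$, it suffices to note that $x_n\to e^{-|\beta|}$.
\item For limits in the norm that are uniform along the sequence, it suffices to note that $\Lambda|\psi_n|\le2\|\psi\|$.
\end{itemize}
So $L,\delta L,v,h,f$ have profiles, which depend only on $r$. The quantities $\cE$ and $v(p)$ are dominated Riemann sums and converge.

Represent $X$ and $\tilde Y$ as integral operators on $L^2(\mathbb R)$, with step kernels equal to $\Lambda X_{mn}$ and $\Lambda\tilde Y_{mn}$ on squares of side $1/\Lambda$. This preserves the traces in \eqref{logdet}. The kernels converge at every point off the coordinate axes. By \eqref{Xb}, \eqref{Yb} and $p\le e^{-1/(2\Lambda)}$, they are bounded by a constant times
\[
\frac{e^{-(|\beta|+|\beta'|-|\beta-\beta'|)/2}}{(1+|\beta-\beta'|)^2}
+\frac{e^{-|\beta'|/2}}{(1+|\beta|)^2}+\frac{e^{-|\beta|/2}}{(1+|\beta'|)^2}.
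\]
This function is square integrable in the plane and integrable on the diagonal. The operators therefore converge in Hilbert--Schmidt norm, and their diagonal sums converge. By \eqref{logdet} and \eqref{pin}, $\Phi(1)$ converges. Its limit is $2\ln\mathcal S(r)$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix D}
\renewcommand{\theequation}{D.\arabic{equation}}\setcounter{equation}{0}

We prove Proposition \ref{p:A1}.

\medskip\noindent{\it The coefficient of $t^2$.}
Here $M$ and $\zeta$ are fixed and $t\to0$, so \eqref{logdet} applies directly to $X$ and $Y$. Since $g_n=g_{-n}$, we have $(\cU g)_n=\theta_ng_n$ for $n\ge1$. Equations \eqref{nlie} and \eqref{hf} give
\begin{gather*}
\delta L=-2tg+O(t^3),\qquad v_n=-2t\theta_ng_n+O(t^3),\qquad
\av h_n=2t\,g_n\cosh n\zeta+O(t^2),\\
h_0=tg_0-t^2\Big(g_0^2+\sum_{n\ge1}\big[2+\theta_n(1-x_n)\big]g_n^2\Big)+O(t^3).
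\end{gather*}
With $v^{(0)}=v(w)$, $v^{(1)}=v(p^2w)$ and $v^{(2)}=v(1/w)$, we can write
\[
f+\frac12=\frac{\exp\big(v^{(0)}-\frac12v^{(1)}-\frac12v^{(2)}\big)}{2\cosh\frac12\big(v^{(1)}-v^{(2)}\big)} .
\]
At second order, only the products $v^{(0)}v^{(2)}$ and $v^{(1)}v^{(2)}$ have a constant Fourier term. They occur with coefficients $-\frac14$ and $\frac14$. Hence, for $n\ge1$,
\[
\av f_n=v_n\sinh n\zeta+O(t^2),\qquad
f_0=-\frac14\sum_{n\ge1}(1-x_n)v_n^2+O(t^3).
\]

Put $R_0=0$ and $\Sigma'=\sum_{n\in\Z}R_n$, and let $*$ denote convolution on $\Z$. Note that $\sum_{n\in\Z}G_n=\frac12+2\Sigma$. Up to $O(t^3)$,
\begin{align*}
-\ln\det(1-X)&=(1+4\Sigma)h_0+\tfrac12\sum_{n\in\Z}(G*G)_n\av h_n^2,\\
-\ln\det(1-Y)&=2\Sigma'f_0+\tfrac12\sum_{n\in\Z}(R*R)_n\av f_n^2 .
\end{align*}
Inserting these expansions in \eqref{E} and \eqref{exact} gives \eqref{A1}, with $\Gamma_0=-4\sum_mG_m(1-G_m)$ and
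\begin{equation}\label{Graw}
\begin{split}
\Gamma_n={}&8n\theta_n(1+\theta_n)+4\theta_n^2\big[(1-x_n)\Sigma'-2(R*R)_n\sinh^2n\zeta\big]\\
&+8(G*G)_n\cosh^2n\zeta-(2+8\Sigma)\big[2+\theta_n(1-x_n)\big].
\end{split}
\end{equation}

To evaluate the convolutions, split them according to the signs of the two indices. Then use the elementary identities
\begin{gather*}
R_mR_n=R_{m+n}(1+R_m+R_n),\qquad G_mG_n=R_{m+n}(1-G_m-G_n),\\
G_mG_{m+n}=(1+R_n)G_{m+n}-R_nG_m .
\end{gather*}
They hold for $m,n\ge1$, and the second also for $m=0$. The result, for $n\ge1$, is
\begin{align*}
(R*R)_n&=R_n(n-1+2\Sigma'-2R_n)-2(1+2R_n)x_nT_n^-,\\
(G*G)_n&=R_n(n-4\Sigma)+2(1+2R_n)x_nT_n^+ .
\end{align*}
The terms containing $\Sigma'$ cancel in \eqref{Graw}, and \eqref{Gamma} follows.

\medskip\noindent{\it Estimate of $\Gamma_n$.}
From now on, all implied constants are absolute. Put $\Gamma_*=4(1+8\Sigma-2R_1)$. Since $\Sigma\le R_1\le\Lambda$, we have $\Gamma_*=O(\Lambda)$.

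For $n\ge\Lambda$, $x_n\le e^{-1}$ and $T_n^\pm=R_1(1+O(x_n))$. Thus \eqref{Gamma} gives $\Gamma_n=16n-\Gamma_*+O(nx_n)$.

For $1\le n<\Lambda$, we use
\[
(1-x_n)T_n^-\le\Lambda,\qquad
(G*G)_n\cosh^2n\zeta\le x_n^{-1}\sum_mx_mx_{n-m}\le n+2\Lambda .
\]
These bound the second term of \eqref{Gamma} and the third term of \eqref{Graw}, and show that $\Gamma_n=O(\Lambda)$. Also $\Gamma_0=O(\Lambda)$.

Altogether $|\Gamma_0|+\sum_{n\ge1}|\Gamma_n-16n+\Gamma_*|\le C\Lambda^2$. As $g_n^2\le C\eps^2/\ell^2\le C\eps^2/(\kappa\Lambda^2)$, we obtain
\begin{equation}\label{A1red}
A_1=\frac8{\eps^2}\sum_{n\ge1}ng_n^2-\frac{\Gamma_*}{2\eps^2}\sum_{n\ge1}g_n^2+O(\kappa^{-1}).
\end{equation}

\medskip\noindent{\it Gaussian approximation of $g$.}
For $|x|\le1$, $\sn x/(\cn x\dn x)=x+O(|x|^3)$ uniformly in $0\le k\le1$. By \eqref{ode},
\[
-\gamma'(s)/\gamma(s)=s+O(|s|^3/\kappa)\qquad\text{for }|s|\le\sqrt\kappa,
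\]
and the correction has the sign of $s$. For $|s|>\sqrt\kappa$ we use \eqref{gb} and $1\le s^2/\kappa$. With $\gamma_0(s)=e^{-s^2/2}$, it follows that on the whole line
\[
|\gamma-\gamma_0|+|\gamma'-\gamma_0'|\le C\kappa^{-1}e^{-s^2/8}.
\]

The $2\pi$-periodization of $\eps\gamma_0(\ell\varphi)$ has Fourier coefficients $g_n^0=\eps(2\pi)^{-1/2}\ell^{-1}e^{-n^2/(2\ell^2)}$. Parseval's identity, applied to its difference with $g$ and to the derivative of this difference, gives
\[
\sum_{n\in\Z}\Big(\ell+\frac{n^2}\ell\Big)|g_n-g_n^0|^2\le\frac{C\eps^2}{\kappa^2}.
\]
Both $|n|$ and $|\Gamma_*|$ are at most $C(\ell+n^2/\ell)$, and $\sum_n(\ell+n^2/\ell)(g_n^0)^2\le C\eps^2$. By the Cauchy--Schwarz inequality, replacing $g_n$ by $g_n^0$ in \eqref{A1red} therefore costs $O(\kappa^{-1})$.

Finally, the trapezoidal rule gives
\[
\sum_{n\ge1}ne^{-n^2/\ell^2}=\frac{\ell^2}2+O(1),\qquad
\sum_{n\ge1}e^{-n^2/\ell^2}=\frac{\sqrt\pi\,\ell}2+O(1).
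\]
Since $\Lambda/\ell^2\le4/\kappa$, we arrive at
\[
A_1=\frac2\pi-\frac{\Gamma_*}{8\sqrt\pi\,\ell}+O(\kappa^{-1})
=\frac2\pi-\frac\alpha{\sqrt\kappa}+O(\kappa^{-1}),
\]
which is \eqref{A1as}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
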